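\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wt}{wt}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{A Short Proof of the Sum Capacity of Multi-source
Finite-field Relay Networks With Uniform Fading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
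We consider a layered linear finite-field relay network in which several source-destination pairs share fading channels.
Jeon and Chung found that, for uniformly distributed channels and a minimum-dimensional bottleneck-hop, the sum capacity is the least average rank of a hop.
We give a short, self-contained proof.
One formula generates the channel matrices of all hops together, so that each matrix is uniform and their product telescopes.
The relays then only delay and repeat what they hear, and neither relay selection nor enumeration of submatrices is needed.
The proof holds over every finite field and covers further topologies.
For non-uniform channels, we recover their achievable rate whenever their schedule is feasible, and we show that the schedule is not always feasible.
\end{abstract}

\section{Introduction}
When several unicast sessions share a wireless relay network, each one interferes with the others, and the capacity is known only in special cases.
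Linear finite-field models isolate this difficulty by removing the noise.
They have been studied with one session in \cite{ADT} and with several sessions over fixed channels in \cite{Hong,Shomorony}.
Under fading, one can also code across well-chosen channel instances, as was done for a single hop in \cite{JeonITA,Nazer} and for multihop Gaussian networks in \cite{JCJ,JWG}.

Jeon and Chung \cite{JC} applied this idea to layered finite-field networks with $M\geq2$ hops.
Their main result \cite[Corollary~1]{JC} states that, if the channels are uniform and the network has a minimum-dimensional bottleneck-hop, then
\begin{equation}
C_{\mathrm{sum}}=\min_m\E(\rank(\bH_m[1])),
\label{EQ:main}
\end{equation}
where $\bH_m[t]$ is the channel matrix of hop $m$ at time $t$.
Their scheme cuts each hop down to the size of the bottleneck at random, and then selects a random invertible submatrix.
The analysis computes the distribution of that submatrix, pairs submatrices across hops, and divides the relayed bits evenly among all subsets of nodes.
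The full version \cite{JCfull} uses the same two selections.

We observe that these steps can all be dropped.
Given its rank, a uniform matrix is distributed as a zero-one diagonal matrix $\bJ$ between two independent uniform changes of basis.
Independence is required only within a hop, so neighboring hops may share a basis.
As an example, take two hops and independent uniform invertible matrices $\bA_1$ and $\bA_2$.
The instances $\bH_1=\bA_2^{-1}\bJ\bA_1$ and $\bH_2=\bA_1^T\bJ\bA_2$ each have the right distribution, and $\bA_2$ cancels from $\bH_2\bH_1$.
One correction factor, absorbed into the basis of the last hop, then removes the interference among $\rank(\bJ)$ sessions.

Pairing channel instances by block Markov relaying is the idea of \cite{JC}, and Lemma~\ref{LEM:code} is a compact form of it.
The closest precedent for the cancellation is the work of Jeon, Chung, and Jafar \cite{JCJ}, who match the singular vectors of successive Gaussian hops.
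That two random changes of basis make a matrix uniform given its rank is well known; see \cite{NSU}.
Our contribution is the joint construction (\ref{EQ:construction}), which treats singular channels and unequal layers at once.

Theorem~\ref{THM:cut}, Lemmas~\ref{LEM:code} and~\ref{LEM:route}, and Section~\ref{sec:uniform} prove (\ref{EQ:main}) in full, using no cited result.
Section~\ref{sec:general} is not needed for this.
It concerns the inner bound for non-uniform channels in \cite[Theorem~3]{JC}, whose schedule can request a channel instance more often than it occurs.
We prove that bound whenever the schedule is feasible or the channels are uniform.
In the remaining cases we prove only a corrected bound.

\section{System Model}
\subsection{Linear Finite-field Relay Networks}
There are $M+1$ layers, where $M\geq2$, and layer $m$ has $K_m$ nodes.
The outer layers have $K_1=K_{M+1}=K$ nodes, and their $k$-th nodes form the $k$-th source-destination (S-D) pair.
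At time $t$, layer $m$ sends $\mathbf{x}_m[t]\in\F_q^{K_m}$ and layer $m+1$ receives
\begin{equation}
\mathbf{y}_m[t]=\bH_m[t]\mathbf{x}_m[t],
\end{equation}
with one coordinate per node.
The entries of all the matrices $\bH_m[t]$ are independent and identically distributed.
The channels are \emph{uniform} if these entries are uniform on $\F_q$.
In \cite{JC}, $q=2$ and an entry equals one with probability $p$, so the uniform case is $p=1/2$.

The nodes on both sides of hop $m$ learn $\bH_m[t]$ at time $t$.
Our schemes use no other channel knowledge, and our upper bound allows every node to know all channels in advance.
The results therefore also hold in the model of \cite{JC}, where nodes know the earlier hops as well.

\subsection{Problem Statement}
In a code of length $n$, source $k$ has a message that is uniform on $\lceil q^{nR_k}\rceil$ values and independent of the other messages and of the channels.
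Apart from channel knowledge, a source's symbols depend only on its message, a relay's symbols only on its earlier receptions, and a destination's estimate only on its receptions.
The rates $(R_1,\dots,R_K)$, in $q$-ary symbols per channel use, are achievable if all $K$ error probabilities can be made to vanish as $n\to\infty$.
We write $C_{\mathrm{sum}}$ for the supremum of $R_{\mathrm{sum}}=\sum_kR_k$ over achievable rates.
A \emph{symmetric rate} $R$ means $R_1=\dots=R_K=R$.

\subsection{Notations}
The submatrix of $\bX$ with row set $\cS$ and column set $\cS'$, both in increasing order, is $[\bX]_{\cS,\cS'}$.
The diagonal matrix with ones on $\cS$ and zeros elsewhere is $\bD_{\cS}$.
Empty matrices are allowed, and the $0\times0$ matrix counts as an identity.

\section{Cut-set Upper Bound}
We begin with the converse \cite[Theorem~1]{JC}, which follows from a standard count.

\begin{theorem}\label{THM:cut}
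All achievable rates satisfy
\begin{equation}
R_{\mathrm{sum}}\leq\min_m\E(\rank(\bH_m[1])).
\end{equation}
\end{theorem}
\begin{IEEEproof}
Fix $m$ and condition on all channels.
The estimates are then functions of $(\mathbf{y}_m[t])_{t\leq n}$, which takes at most $q^N$ values, where $N=\sum_{t\leq n}\rank(\bH_m[t])$.
So at most $q^N$ message tuples are decoded correctly, and the probability that all destinations succeed is at most $\E(\min\{1,q^{N-nR_{\mathrm{sum}}}\})$.
By the weak law of large numbers, this tends to zero if $R_{\mathrm{sum}}>\E(\rank(\bH_m[1]))$.
\end{IEEEproof}

\section{Transmission Scheme}
We look for a joint distribution of channel instances $\bH_1,\dots,\bH_M$ that has the true marginals and lets many sessions pass without interference.
We illustrate this for the smallest network before giving the general construction.

\subsection{$2$-$2$-$2$ Networks}
Let $q=2$ and draw $\bH_1$ uniformly.
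If $\bH_1$ is invertible, put $\bH_2=\bH_1^{-1}$, which serves both S-D pairs.
If $\bH_1=\mathbf{0}$, put $\bH_2=\mathbf{0}$.
Otherwise $\bH_1=\mathbf{u}\mathbf{v}^T$, and we put $\bH_2=\mathbf{v}\mathbf{z}^T$, where $\mathbf{z}$ is uniform subject to $\mathbf{z}^T\mathbf{u}=1$.
Then $\bH_2\bH_1=\mathbf{v}\mathbf{v}^T$ serves any one pair $k$ with $v_k=1$.
The matrix $\bH_2$ is uniform, and on average $(6\cdot2+9)/16=21/16$ pairs are served.
This is the value obtained from a table of pairings in \cite{JC}.

\subsection{General Multihop Networks}
\subsubsection{Block Markov encoding and relaying}
We first reduce coding to a question about matrices.

\begin{definition}
A \emph{route} $\omega$ consists of an instance $\bH_m$ of each hop $m$ and a set $\cS_m$ of active nodes in each layer $m\leq M$, such that
\begin{equation}
[\bH_M\bD_{\cS_M}\cdots\bH_1\bD_{\cS_1}]_{\cS_1,\cS_1}=\bI.
\label{EQ:route}
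\end{equation}
\end{definition}

\begin{lemma}\label{LEM:code}
Let the routes have weights $w(\omega)\geq0$ such that
\begin{equation}
\sum_{\omega:\,\bH_m=\bH}w(\omega)\leq\Pr(\bH_m[1]=\bH)
\label{EQ:load}
\end{equation}
for all $m$ and $\bH$.
Then every symmetric rate below $\rho=\frac1K\sum_\omega w(\omega)|\cS_1|$ is achievable.
\end{lemma}
\begin{IEEEproof}
Relabeling the S-D pairs preserves both (\ref{EQ:route}) and the channel distribution.
After averaging $w$ over all relabelings, we may assume that each source is active on routes of total weight $\rho$.

Fix $\epsilon\in(0,1)$ and $B\geq1$, and use $B+M-1$ sub-blocks of length $n_B$.
The nodes agree on a list containing $\lfloor(1-\epsilon)n_Bw(\omega)\rfloor$ copies of each route $\omega$.
In each sub-block, the $j$-th time with $\bH_m[t]=\bH$ is assigned at hop $m$ to the $j$-th list entry with $\bH_m=\bH$, if there is one.
By (\ref{EQ:load}) and the weak law of large numbers, with probability tending to one as $n_B\to\infty$, every entry is assigned a time at every hop in every sub-block.

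The messages are sent in $B$ batches, and batch $b$ crosses hop $m$ in sub-block $b+m-1$.
At the time assigned to an entry, each node in its set $\cS_m$ sends a fresh message symbol if $m=1$, and otherwise repeats the symbol it received for that entry in the preceding sub-block.
All other transmitted symbols are zero.
By (\ref{EQ:route}), each destination $k\in\cS_1$ receives exactly the symbol of source $k$.
The rate of each pair thus tends to $(1-\epsilon)\rho B/(B+M-1)$, which can be made arbitrarily close to $\rho$.
\end{IEEEproof}

\subsubsection{Construction of the channel instances}
Suppose now that the channels are uniform.
We generate the ranks by the usual quantile coupling.
Draw $U$ uniformly from $[0,1)$ and define integers $r_m\geq0$ by
\begin{equation}
r_m\geq i\iff U<\Pr(\rank(\bH_m[1])\geq i).
\label{EQ:ranks}
\end{equation}
Then $r_m$ is distributed as $\rank(\bH_m[1])$.
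Put $r=\min_mr_m$, and let $\bJ_m$ be the $K_{m+1}\times K_m$ matrix with $\bI_{r_m}$ in its top left corner and zeros elsewhere.

Draw uniform invertible matrices $\bA_m\in\F_q^{K_m\times K_m}$ for $m=1,\dots,M$, independently of one another and of $U$.
Let $\bV$ consist of the first $r$ rows of $\bA_1$.
It has rank $r$, so some $r$ of its columns form an invertible matrix $\bG$.
Take the lexicographically first such set of columns as $\cS_1$, and let all relays be active.
With $\bC=(\bG\bG^T)^{-1}$, define
\begin{equation}
\begin{aligned}
\bH_m&=\bA_{m+1}^{-1}\,\bJ_m\,\bA_m\qquad(m<M),\\
\bH_M&=\bA_1^T\,\bJ_M\,\diag(\bC,\bI_{K_M-r})\,\bA_M.
\end{aligned}
\label{EQ:construction}
\end{equation}

\begin{lemma}\label{LEM:route}
This construction gives a random route with $|\cS_1|=r$ in which every $\bH_m$ is uniform.
\end{lemma}
\begin{IEEEproof}
The matrices $\bA_2,\dots,\bA_M$ cancel from the product, leaving
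\begin{align*}
\bH_M\cdots\bH_1
&=\bA_1^T\bJ_M\diag(\bC,\bI)\bJ_{M-1}\cdots\bJ_1\bA_1\\
&=\bA_1^T\diag(\bC,\mathbf{0})\bA_1=\bV^T\bC\bV.
\end{align*}
The second equality holds because every $\bJ_m$ is block diagonal with leading block $\bI_r$, and one of them is zero outside that block.
The submatrix of the product on $\cS_1\times\cS_1$ is $\bG^T\bC\bG=\bI$, which is (\ref{EQ:route}).

Next, condition on $U$.
Each $\bH_m$ has the form $\bX\bJ_m\bY$, where $\bX$ and $\bY$ are independent uniform invertible matrices.
This is immediate for $m<M$.
For $m=M$, note that $\bC$ is a function of $\bA_1$, and that $\bA_M$ is independent of $\bA_1$ since $M\geq2$.
Hence $\bY=\diag(\bC,\bI)\bA_M$ is uniform given $\bX=\bA_1^T$.

The distribution of $\bX\bJ_m\bY$ is unchanged by multiplication by fixed invertible matrices on either side, and any two matrices of equal shape and rank are related in this way.
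So, given $U$, the matrix $\bH_m$ is uniform among those of rank $r_m$.
Since $r_m$ has the rank distribution of a uniform matrix, $\bH_m$ is uniform.
\end{IEEEproof}

\section{Achievable Rate Region}
\subsection{Uniform Channels}\label{sec:uniform}
The two lemmas give an achievable rate for arbitrary layer sizes.

\begin{theorem}\label{THM:uniform}
If the channels are uniform, every symmetric rate below
\begin{equation}
\frac1K\sum_{i\geq1}\min_m\Pr(\rank(\bH_m[1])\geq i)
\label{EQ:rate}
\end{equation}
is achievable.
\end{theorem}
\begin{IEEEproof}
Let $w$ be the distribution of the route in Lemma~\ref{LEM:route}.
It satisfies (\ref{EQ:load}) with equality, so Lemma~\ref{LEM:code} applies with $K\rho=\E(r)=\sum_{i\geq1}\Pr(r\geq i)$.
By (\ref{EQ:ranks}), $\rho$ equals (\ref{EQ:rate}).
\end{IEEEproof}

We now specialize to the networks of \cite{JC}.

\begin{definition}
Hop $m_0$ is a \emph{minimum-dimensional bottleneck-hop} if every $\bH_m[1]$ is large enough to have a submatrix with the shape of $\bH_{m_0}[1]$ or of its transpose.
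\end{definition}

\begin{corollary}\label{CO:capacity}
If the channels are uniform and $m_0$ is a minimum-dimensional bottleneck-hop, then (\ref{EQ:main}) holds, that is,
\begin{equation}
C_{\mathrm{sum}}=q^{-K_{m_0+1}K_{m_0}}
\sum_{\bH\in\F_q^{K_{m_0+1}\times K_{m_0}}}\rank(\bH).
\end{equation}
This value is approached by symmetric rates.
\end{corollary}
\begin{IEEEproof}
A submatrix of a uniform matrix is uniform and has no larger rank, and transposition preserves rank.
Hence every minimum in (\ref{EQ:rate}) is attained at $m_0$.
So $K$ times (\ref{EQ:rate}) is $\E(\rank(\bH_{m_0}[1]))$, which meets the bound of Theorem~\ref{THM:cut}.
\end{IEEEproof}

\begin{remark}
The proof needs only that one hop has the stochastically smallest rank.
For example, the binary $3$-$3$-$4$-$2$-$4$-$3$ network has no minimum-dimensional bottleneck-hop.
The probabilities of rank zero and of rank at most one are $1/512$ and $50/512$ for a $3\times3$ matrix, against $1/256$ and $46/256$ for a $2\times4$ matrix.
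The $2\times4$ hop is therefore stochastically smallest, and $C_{\mathrm{sum}}=465/256$.
\end{remark}

\subsection{Non-uniform Channels}\label{sec:general}
Lemma~\ref{LEM:code} also shortens the analysis for other entry distributions.
Changes of basis no longer preserve the channel distribution, so here we keep the selection rule of \cite{JC}, in terms of which their rate is defined.

Let $m_0$ be a minimum-dimensional bottleneck-hop.
For each $m$, fix the shape of $\bH_{m_0}[1]$ or of its transpose, whichever fits in $\bH_m[1]$.
Select a submatrix of that shape uniformly, and within it select uniformly an invertible submatrix of the largest size.
Let $P_m(\bG)$ be the probability that the result is $\bG$.

\begin{theorem}\label{THM:general}
Consider tuples $g=(\bG_1,\dots,\bG_M)$ of square matrices of a common size $r(g)\geq1$ with $\bG_M\cdots\bG_1=\bI$.
Let them have weights $\lambda(g)\geq0$ such that
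\begin{equation}
\sum_{g:\,\bG_m=\bG}\lambda(g)\leq P_m(\bG)
\label{EQ:loadG}
\end{equation}
for all $m$ and $\bG$.
Then every symmetric rate below $\frac1K\sum_g\lambda(g)r(g)$ is achievable.
\end{theorem}
\begin{IEEEproof}
Given that the selection yields $\bG$, its position (column set and row set) is uniform.
Indeed, any position is carried to any other by column and row permutations that are increasing on these two sets.
Such permutations preserve both the selected matrix and the distribution of the experiment.

Take $g$ with weight $\lambda(g)$.
Draw independent uniform $r(g)$-subsets $\cS_1,\dots,\cS_M$ of the layers, and put $\cS_{M+1}=\cS_1$.
Draw $\bH_m$ from the channel distribution conditioned on the selection yielding $\bG_m$ in columns $\cS_m$ and rows $\cS_{m+1}$.
This is a route, since the left side of (\ref{EQ:route}) is $\bG_M\cdots\bG_1$.
Each position $(\cS_m,\cS_{m+1})$ is uniform because $M\geq2$.
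So by (\ref{EQ:loadG}), every outcome $(\bG_m,\cS_m,\cS_{m+1})$ has weight at most its probability under the selection.
Multiplying by the conditional distribution of $\bH_m$ and summing over outcomes gives (\ref{EQ:load}), and Lemma~\ref{LEM:code} applies.
\end{IEEEproof}

Now let $q=2$ and $P=P_{m_0}$.
The assertion of \cite[Theorem~3]{JC} is that every symmetric rate below
\begin{equation}
\frac1K\sum_{\bG}\rank(\bG)\min\{P(\bG),P(\bG^{1-M})\}
\label{EQ:JC}
\end{equation}
is achievable, where $\bG$ runs over invertible matrices of all sizes.
This is at most $\E(\rank(\bH_{m_0}[1]))/K$, so for $p=1/2$ the assertion follows from Corollary~\ref{CO:capacity} for every $M\geq2$.

For general $p$, it follows from Theorem~\ref{THM:general} with
\[
\lambda(\bG,\dots,\bG,\bG^{1-M})=\min\{P(\bG),P(\bG^{1-M})\},
\]
provided that these weights satisfy (\ref{EQ:loadG}).
They do, for instance, if $K_{m_0}=K_{m_0+1}$ and $\bG\mapsto\bG^{1-M}$ is injective, as it is for $M=2$.
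The schedule of \cite{JC} needs the same proviso, since (\ref{EQ:loadG}) says only that no matrix is requested more often than it occurs.

\begin{remark}
The proviso can fail in two ways.
First, $\bG\mapsto\bG^{1-M}$ need not be injective.
In the $2$-$2$-$2$-$2$ network with $p=1/2$, four invertible $2\times2$ matrices satisfy $\bG^{-2}=\bI$.
The last hop is then asked for $\bI$ with frequency $4/16$ and supplies it with frequency $1/16$.
Thus (\ref{EQ:construction}) also closes a gap in the proof of (\ref{EQ:main}) given in \cite{JC}.

Second, $P_m$ may depend on $m$.
In the $3$-$4$-$3$ network, let $\bG=\bG^{-1}$ have rows $111$, $010$, $001$.
For a fourth column $\mathbf{x}$, the matrix $[\bG~\mathbf{x}]$ has $1+\wt(\bG^{-1}\mathbf{x})$ invertible $3\times3$ submatrices, where $\wt$ is the Hamming weight.
This count and its analogue for a fourth row give
\begin{align*}
P_2(\bG)=P_1(\bG^T)&=4p^5(1-p)^4\big(1-\tfrac{11}{6}p+O(p^2)\big),\\
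P_1(\bG)=P_2(\bG^T)&=4p^5(1-p)^4\big(1-\tfrac{7}{4}p+O(p^2)\big).
\end{align*}
For small $p>0$, (\ref{EQ:loadG}) therefore fails at $\bG$ or at $\bG^T$.
\end{remark}

\begin{remark}
When $p\neq1/2$ and the proviso fails, we neither prove nor disprove that (\ref{EQ:JC}) is achievable.
A corrected bound holds without the proviso.
Give $(\bG,\dots,\bG,\bG^{1-M})$ the weight $\min_{m<M}P_m(\bG)$, and scale down the tuples ending in each $\bX$ until their total weight is at most $P_M(\bX)$.
By Theorem~\ref{THM:general}, every symmetric rate below
\[
\frac1K\sum_{\bX}\rank(\bX)\min\Big\{P_M(\bX),
\!\!\sum_{\bG:\,\bG^{1-M}=\bX}\min_{m<M}P_m(\bG)\Big\}
\]
is achievable.
\end{remark}

\end{document}
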